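\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Berger's Conjecture}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Kos}{\operatorname{Kos}}
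\newcommand{\col}{\operatorname{col}}
\newcommand{\h}{\operatorname{h}}
\DeclareMathOperator{\chr}{char}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Berger's Conjecture In Embedding Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the module of differentials of a singular reduced curve of embedding dimension at most four, over a perfect field of characteristic different from two, has non-zero torsion. Thus Berger's conjecture holds in embedding dimension four. The proof views the curve as a finite set of points in three-space over a discrete valuation ring and combines three estimates for the Jacobian module of this set. We also show, in every characteristic, that no singular reduced curve of embedding dimension at most four is rigid.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=k[[X_1,\dots,X_n]]/I$ be a reduced ring of dimension one, where $k$ is a perfect field. In 1963, R. W. Berger \cite{Berger63} conjectured that the universally finite module of differentials $\Omega_{R/k}$ has non-zero torsion whenever $R$ is singular.

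The conjecture has been proved for complete intersections \cite{Berger63} and, sometimes with restrictions on $k$, for graded rings \cite{Scheja}, smoothable curves \cite{Bassein}, \cite{BG}, curves of deviation at most three and curves in the linkage class of a complete intersection \cite{Ulrich}, \cite{HW84}, \cite{HW86}, and branches of multiplicity at most nine \cite{Guttes}. Later work imposes conditions on the conductor \cite{CGW}, \cite{HMM}, on the valuations of the generators \cite{MM}, or on the colength $\h(\Omega_{R/k})$ of a partial trace ideal \cite{Maitra}. The older methods are surveyed in \cite{BergerReport} and \cite{HerzogNotes}.

As far as we know, the best result in terms of the embedding dimension alone is that of J. Herzog from 1978: the conjecture holds if $n\leq 3$, and also if $n=4$ and $R$ is Gorenstein \cite[Satz 3.2, Satz 3.3]{Herzog78}. These are the cases covered by the structure theorems of Hilbert--Burch and Buchsbaum--Eisenbud. General curves in four-space have no such description, and they need not be smoothable (see \cite{Greuel}, \cite{Stevens}). Our main result settles the conjecture for all of them, away from characteristic two (see Theorem \ref{mainthm}).

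\begin{theoremx}\label{A}
Let $k$ be a perfect field with $\chr k\neq 2$, and let $R=k[[X_1,\dots,X_4]]/I$ be reduced of dimension one. Then $\Omega_{R/k}$ is torsion-free if and only if $R$ is regular.
\end{theoremx}

The ring $R$ need not be a domain, and there is no condition on its multiplicity, type, deviation or conductor.

We start, as Berger did, from a Noether normalization $S=k[[x]]\subseteq R$. If $\Omega_{R/k}$ is torsion-free and $x$ is general, then $\Omega_{R/S}$ embeds in $\overline{R}/R$. After a finite extension of $S$, the curve becomes a finite set of points in three-space over a discrete valuation ring. Theorem \ref{A} then follows from a statement about such sets (see Theorem \ref{pointsthm}). We write $\lambda(\cdot)$ for length.

\begin{theoremx}\label{B}
Let $\cO$ be a discrete valuation ring whose residue field is infinite and of characteristic different from two. Let $Z\subseteq\cO^3$ be a finite set, and let $A\subseteq\cO^Z$ be the ring of polynomial functions on $Z$. If $A\neq\cO^Z$, then every $A$-submodule of $\cO^Z/A$ generated by three elements has length strictly less than $\lambda(\Omega_{A/\cO})$.
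\end{theoremx}

The proof uses an invariant $\Phi(Z)$, the least average $\delta$-invariant of a random subset containing each point of $Z$ with probability $1/4$. With $\delta=\lambda(\cO^Z/A)$, we show that a submodule as in Theorem \ref{B} has length at most $\delta-4\Phi(Z)$, and that $\lambda(\Omega_{A/\cO})>\delta-4\Phi(Z)$.

The second inequality comes from three estimates for the elementary divisors of the Jacobian matrix at the points of $Z$. Two are upper bounds, valid on every subset of $Z$, and one of these uses the exterior derivative. The third is a lower bound, obtained from the symmetric part of the complex computing $\Tor(A,A)$. The idea of bounding homology by splitting a tensor square into symmetric and antisymmetric parts comes from the Adams operations of Gillet and Soul\'e \cite{GS} and from Walker's theorem on total Betti numbers \cite{Walker}.

For Gorenstein rings, Berger's conjecture says that a singular curve is not rigid. In general, non-rigidity is the assertion that $\Omega_{R/k}\otimes_R\omega_R$ has torsion, where $\omega_R$ is the canonical module (see \cite{HerzogNotes}). Our setting gives this too (see Theorem \ref{rigidthm}).

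\begin{theoremx}\label{C}
Let $k$ be algebraically closed, of any characteristic, and let $R=k[[X_1,\dots,X_4]]/I$ be reduced of dimension one, with conductor $\cC$. Then
$$\dim_kT^1_R\geq 2\lambda(\overline{R}/R)-\lambda(R/\cC)\geq\lambda(\overline{R}/R).$$
In particular, $R$ is rigid only if it is regular.
\end{theoremx}

Theorem \ref{C} is much easier than Theorem \ref{A}. It rests on the classical self-duality of $\Ext(R,R)$ in codimension three, and it may be known to experts, although we do not know a reference.

The paper is arranged as follows. Section \ref{prelim} passes from curves to sets of points. Section \ref{invariant} introduces $\Phi(Z)$ and bounds the length of three-generated submodules. Section \ref{jacobian} proves the three estimates. Theorems \ref{A} and \ref{B} are proved in Section \ref{berger}, and Theorem \ref{C} in Section \ref{rigid}. We end with some questions.

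\section{Preliminaries}\label{prelim}

By a \textit{curve} we mean a reduced one-dimensional ring $R=k[[X_1,\dots,X_n]]/I$ with $k$ perfect. We denote its maximal ideal by $\m$, its normalization by $\overline{R}$, and its conductor by $\cC$. The universally finite module of differentials $\Omega_{R/k}$ is the cokernel of the Jacobian matrix of $I$. It has rank one on each branch; see \cite{Kunz} for this and other standard facts. We write $\tau(M)$ for the torsion submodule of a module $M$.

\begin{conjecture*}
A curve $R$ is regular if and only if $\tau(\Omega_{R/k})=0$.
\end{conjecture*}

If $R$ is regular, then $\Omega_{R/k}$ is free. So only singular curves need to be considered.

\begin{remark}\label{closed}
We may assume that $k$ is algebraically closed. Indeed, the ring $\overline{k}[[X_1,\dots,X_n]]/I\,\overline{k}[[X_1,\dots,X_n]]$ is faithfully flat over $R$, with maximal ideal generated by $\m$. It is Cohen--Macaulay, and it is generically regular by the Jacobian criterion, so it is a curve. The embedding dimension is unchanged, and $\tau(\Omega_{R/k})=H^0_\m(\Omega_{R/k})$ commutes with this extension.
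\end{remark}

We now fix the notation for sets of points. Let $\cO$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and infinite residue field. A \textit{lattice} in $K^r$ is a free $\cO$-submodule of rank $r$. Its \textit{colength} $\col L\in\ZZ$ is the valuation of the determinant of a basis. Thus $\col L=\lambda(\cO^r/L)$ if $L\subseteq\cO^r$, and $\lambda(L'/L)=\col L-\col L'$ if $L\subseteq L'$.

Let $Z\subseteq\cO^3$ be a non-empty finite set, and put $P=\cO[y_1,y_2,y_3]$. For $Y\subseteq Z$, let $I_Y\subseteq P$ be the ideal of polynomials vanishing on $Y$, and set
$$A_Y=P/I_Y\subseteq\cO^Y,\qquad \delta(Y)=\col A_Y.$$
Here $\cO^Y$ is the ring of all functions $Y\to\cO$, and $A_Y$ is a lattice in $K^Y$ by interpolation. We abbreviate
$$A=A_Z,\qquad \delta=\delta(Z),\qquad a=\lambda(\Omega_{A/\cO}).$$
The length $a$ is finite because $K\otimes A=K^Z$. For a function $\gamma$ on $Z$ we write $\gamma(Y)=\sum_{z\in Y}\gamma(z)$.

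\begin{proposition}\label{reduction}
Let $R$ be a curve of embedding dimension at most four over an algebraically closed field $k$. There are generators $x,y_1,y_2,y_3$ of $\m$ with the following properties, where $S=k[[x]]$.
\begin{itemize}
\item[$(a)$] The ring $R=S[y_1,y_2,y_3]$ is finite, free and generically \'etale over $S$, and the derivatives $y_i'=dy_i/dx$ lie in $\overline{R}$. If $\mathcal{D}=R+Ry_1'+Ry_2'+Ry_3'$, then
$$\lambda(\Omega_{R/S})=\lambda(\tau(\Omega_{R/k}))+\lambda(\mathcal{D}/R).$$
\item[$(b)$] There are a discrete valuation ring $\cO$, finite over $S$ with residue field $k$, and a finite set $Z\subseteq\cO^3$ such that
$$A=R\otimes_S\cO\subseteq\overline{R}\otimes_S\cO\subseteq\cO^Z.$$
Tensoring with $\cO$ multiplies lengths by the rank $m$ of $\cO$ over $S$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\overline{R}=\prod_jk[[t_j]]$. The map $\Omega_{R/k}\to\Omega_{\overline{R}/k}$ is generically an isomorphism, and its kernel is $\tau(\Omega_{R/k})$. So on each branch, one of four given generators of $\m$ has non-zero derivative with respect to $t_j$. Let $x$ be a general $k$-linear combination of these generators, and complete it to a generating set $x,y_1,y_2,y_3$. On each branch, $dx/dt_j$ is non-zero and its order is at most that of each $dy_i/dt_j$. This gives the first sentence of $(a)$.

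We now have $\Omega_{R/k}/\tau(\Omega_{R/k})=\mathcal{D}\,dx$ and $\Omega_{R/S}=\Omega_{R/k}/R\,dx$. The submodule $R\,dx$ is free and meets the torsion trivially. The length formula follows.

For $(b)$, choose a finite extension $K$ of $k((x))$ that splits the total ring of fractions of $R$, and let $\cO$ be the integral closure of $S$ in $K$. Each $S$-algebra homomorphism $\overline{R}\to\cO$ is determined by the image of $(y_1,y_2,y_3)$. Let $Z$ be the set of these images. Then $\overline{R}\otimes_SK=K^Z$, and the inclusions follow by flatness. The extension $S\subseteq\cO$ is totally ramified, which gives the last statement.
\end{proof}

\section{An Invariant $\Phi(\cdot)$ and Some Properties}\label{invariant}

In this section and the next we work only with a set of points $Z\subseteq\cO^3$.

\begin{definition}\label{defPhi}
A \textit{quarter covering} of $Z$ is a family of real numbers $p_Y\geq0$, indexed by the subsets $Y\subseteq Z$, such that
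$$\sum_Yp_Y=1\qquad\text{and}\qquad\sum_{Y\ni z}p_Y=\frac14\quad\text{for every }z\in Z.$$
Let $\Phi=\Phi(Z)$ be the minimum of $\sum_Yp_Y\delta(Y)$ over all quarter coverings. A covering that attains the minimum is called \textit{optimal}.
\end{definition}

Taking $p_Z=1/4$ and $p_\emptyset=3/4$ shows that quarter coverings exist. For any quarter covering and any function $\gamma$ on $Z$, we have $\sum_Yp_Y\gamma(Y)=\gamma(Z)/4$.

For $\gamma\colon Z\to\ZZ$, define
$$E_\gamma=\prod_{z\in Z}\pi^{\gamma(z)}\cO\subseteq K^Z,\qquad n(\gamma)=\lambda\big(A/(A\cap E_\gamma)\big)=\lambda\big((A+E_\gamma)/E_\gamma\big).$$

\begin{lemma}\label{nlemma}
We have $n(\gamma)=\max_{Y\subseteq Z}\big(\gamma(Y)-\delta(Y)\big)$. In particular,
\begin{equation}\label{ntwo}
\gamma(Z)\leq n(\gamma)+\delta\qquad\text{and}\qquad\gamma(Z)\leq4n(\gamma)+4\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\pi^{-\gamma}A$, so that $n(\gamma)=\lambda\big((L+\cO^Z)/\cO^Z\big)$. The restriction $L_Y$ of $L$ to $Y$ has colength $\delta(Y)-\gamma(Y)$. Hence
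$$n(\gamma)\geq\lambda\big((L_Y+\cO^Y)/\cO^Y\big)\geq-\col L_Y=\gamma(Y)-\delta(Y).$$

For the opposite inequality, choose a basis $b_1,b_2,\dots$ of $\cO^Z$ such that the elements $\pi^{d_j}b_j$ form a basis of $L$, with $d_j<0$ exactly for $j\leq r$. Then $n(\gamma)=-(d_1+\dots+d_r)$. There is a subset $Y$ with $r$ elements on which $b_1,\dots,b_r$ restrict to a basis of $\cO^Y$. For this subset, $\col L_Y\leq d_1+\dots+d_r$, which says that $n(\gamma)\leq\gamma(Y)-\delta(Y)$.

To obtain \eqref{ntwo}, first take $Y=Z$, and then average over an optimal covering.
\end{proof}

\begin{proposition}\label{upper}
Let $v_1,v_2,v_3\in\cO^Z$ and $D=A+Av_1+Av_2+Av_3$. Then
$$\lambda(D/A)\leq\delta-4\Phi.$$
\end{proposition}

\begin{proof}
Fix $\gamma\colon Z\to\ZZ$ and let $D_\gamma=A+\sum_i(A\cap E_\gamma)v_i$. Then $\lambda(D/D_\gamma)\leq3n(\gamma)$. Also $D_\gamma\subseteq A+E_\gamma$, and this lattice has colength $\gamma(Z)-n(\gamma)$. Therefore
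\begin{equation}\label{Dbound}
\lambda(D/A)\leq\delta+4n(\gamma)-\gamma(Z).
\end{equation}

The number $\Phi$ is the value of a linear program with rational coefficients. By linear programming duality \cite[Chapter 7]{Schrijver}, there are $\gamma\colon Z\to\mathbb{Q}$ and $c\in\mathbb{Q}$ such that
$$\gamma(Y)-\delta(Y)\leq c\ \text{ for all }Y\subseteq Z,\qquad\text{and}\qquad\frac{\gamma(Z)}4-c=\Phi.$$
Adjoining an $m$-th root of $\pi$ to $\cO$ multiplies $\lambda(D/A)$, $\Phi$ and every $\delta(Y)$ by $m$. So we may assume that $\gamma$ takes integer values. Then $n(\gamma)\leq c$ by Lemma \ref{nlemma}, and \eqref{Dbound} gives the result.
\end{proof}

We shall also need an upper bound for the differential forms on a subset. We write $\Omega^2$ for $\wedge^2\Omega$.

\begin{lemma}\label{forms}
For every $Y\subseteq Z$, we have
$$\lambda(\Omega^2_{A_Y/\cO})\leq\lambda(\Omega_{A_Y/\cO})\leq4\delta(Y).$$
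The second inequality is strict if $\delta(Y)>0$.
\end{lemma}

\begin{proof}
Write $B=A_Y$ and $\Omega=\Omega_{B/\cO}$. Filter $\Omega$ by the submodules generated by $dy_1$, by $dy_1,dy_2$, and by $dy_1,dy_2,dy_3$. Let the successive quotients be $B/J_1$, $B/J_2$, $B/J_3$. Filter $\wedge^2\Omega$ in the same way, using the generators
$$dy_1\wedge dy_2,\qquad dy_1\wedge dy_3,\qquad dy_2\wedge dy_3$$
in this order. The three cyclic quotients are killed by $J_1$, $J_3$ and $J_2$ respectively. This proves the first inequality.

For the second, we add points one at a time. Let $z=(z_1,z_2,z_3)\in Y$ and $Y'=Y\setminus\{z\}$. The kernel of $B\to A_{Y'}$ is $\cO b$, where $b$ takes the value $\pi^w$ at $z$ and vanishes on $Y'$, and where $w=\delta(Y)-\delta(Y')$. The kernel of $\Omega\to\Omega_{A_{Y'}/\cO}$ is $b\Omega+B\,db$. From $b^2=\pi^wb$ and $(y_i-z_i)b=0$ we get
$$\pi^wdb=2b\,db,\qquad(y_i-z_i)\,db=-b\,dy_i,\qquad\pi^wb\,dy_i=-b(y_i-z_i)\,db=0.$$
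The module $b\Omega$ is generated over $\cO$ by the three elements $b\,dy_i$, so it has length at most $3w$. Modulo $b\Omega$, the module $B\,db$ is generated over $\cO$ by $db$ and is killed by $\pi^w$. So the kernel has length at most $4w$, and the inequality follows by induction.

Suppose that $\delta(Y)>0$. By the Chinese remainder theorem, two points of $Y$ are congruent modulo $\pi$. Start the induction with these two points. Their ring is $\cO[b]/(b^2-\pi^wb)$, with $\delta$-invariant $w>0$. Its module of differentials is the quotient of this ring by $2b-\pi^w$, which has length $2w<4w$.
\end{proof}

\section{Relationship With The Jacobian Module}\label{jacobian}

Write $\nabla f=(\partial f/\partial y_1,\partial f/\partial y_2,\partial f/\partial y_3)$ for $f\in P$.

\begin{definition}
The \textit{Jacobian module} of $Z$ is
$$N=\{\nabla f|_Z: f\in I_Z\}\subseteq A^3.$$
For $z\in Z$, let $N_z\subseteq\cO^3$ be the lattice of values at $z$ of the elements of $N$. Let $\pi^{\nu_1(z)},\pi^{\nu_2(z)},\pi^{\nu_3(z)}$ be its elementary divisors, with $\nu_1(z)\leq\nu_2(z)\leq\nu_3(z)$. We put
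$$V_i=\nu_i(Z),\qquad V=V_1+V_2+V_3.$$
\end{definition}

By the Leibniz rule, $N$ is an $A$-module and $A^3/N=\Omega_{A/\cO}$. In particular, $\col N=3\delta+a$. We begin with the two upper bounds.

\begin{proposition}\label{first}
We have $n(\nu_1)+n(\nu_2)+n(\nu_3)\leq a$.
\end{proposition}

\begin{proof}
For each $z$, choose a basis $b_{z,1},b_{z,2},b_{z,3}$ of $\cO^3$ with $N_z=\bigoplus_i\pi^{\nu_i(z)}\cO b_{z,i}$. The residue field is infinite, so there is a basis $e_1,e_2,e_3$ of $\cO^3$ with the following property. For all $z$ and $j$, the span of $e_1,\dots,e_j$ projects isomorphically onto the span of the last $j$ of the vectors $b_{z,i}$. Consequently
\begin{equation}\label{flag}
N_z\cap(\cO e_1+\dots+\cO e_j)\subseteq\pi^{\nu_{4-j}(z)}\cO^3.
\end{equation}

Let $J_j\subseteq A$ be the ideal of coefficients of $e_j$ in the elements of $N\cap(Ae_1+\dots+Ae_j)$. Then $a=\sum_j\lambda(A/J_j)$. By \eqref{flag}, we have $J_j\subseteq E_{\nu_{4-j}}$, and so $\lambda(A/J_j)\geq n(\nu_{4-j})$.
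\end{proof}

The next estimate expresses the fact that the exterior derivative is well defined on $\Omega_{A/\cO}$.

\begin{proposition}\label{second}
For every $Y\subseteq Z$, we have
$$3\nu_1(Y)+2\nu_2(Y)+\nu_3(Y)\leq a+10\,\delta(Y).$$
The inequality is strict if $\delta(Y)>0$.
\end{proposition}

\begin{proof}
Consider the $\cO$-linear map
$$j\colon\Omega_{P/\cO}\longrightarrow\prod_{z\in Y}\big(\cO^3\oplus\wedge^2\cO^3\big),\qquad\eta\longmapsto\big(\eta(z),(d\eta)(z)\big)_{z\in Y}.$$
We first compute the colength of its image. The first components fill out $A_Y^3$, which has colength $3\delta(Y)$. The forms with vanishing first components are those in $I_Y\Omega_{P/\cO}$. Their second components span the image of $dI_Y\wedge\Omega_{P/\cO}$ in $\wedge^2A_Y^3$, and the quotient by this image is $\Omega^2_{A_Y/\cO}$. Hence
$$\col j(\Omega_{P/\cO})=6\delta(Y)+\lambda(\Omega^2_{A_Y/\cO}).$$

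Let $\mathcal{N}=dI_Z+I_Z\Omega_{P/\cO}$. This is the kernel of $\Omega_{P/\cO}\to\Omega_{A/\cO}$, so
$$\col j(\mathcal{N})\leq a+6\delta(Y)+\lambda(\Omega^2_{A_Y/\cO}).$$
An element of $\mathcal{N}$ has the form $\eta=df+\sum_if_i\theta_i$ with $f,f_i\in I_Z$. At a point $z\in Y$,
$$\eta(z)=\nabla f(z)\in N_z,\qquad(d\eta)(z)=\sum_i\nabla f_i(z)\wedge\theta_i(z)\in N_z\wedge\cO^3.$$
The lattice $N_z$ has colength $\nu_1(z)+\nu_2(z)+\nu_3(z)$, and $N_z\wedge\cO^3$ has colength $2\nu_1(z)+\nu_2(z)$. Therefore
$$\col j(\mathcal{N})\geq3\nu_1(Y)+2\nu_2(Y)+\nu_3(Y).$$
Lemma \ref{forms} completes the proof.
\end{proof}

The lower bound comes from Koszul homology. Put $u_i=y_i\otimes1-1\otimes y_i\in P\otimes_\cO P$, and let
$$\overline{C}=\Kos(u_1,u_2,u_3;\cO^Z\otimes_\cO\cO^Z)=\bigoplus_{(z,z')\in Z\times Z}\Kos(z-z';\cO).$$
Denote the exterior generators by $\varepsilon_1,\varepsilon_2,\varepsilon_3$, so that $\partial\varepsilon_i=u_i$. The summands with $z=z'$ have zero differential. A summand with $z\neq z'$ is isomorphic to $\Kos(\pi^d,0,0;\cO)$ for some $d\geq0$. Its homology modules have lengths $d,2d,d,0$, with alternating sum zero. Let $\rho$ be the projection of $K\otimes\overline{C}$ onto the summands with $z=z'$. It induces an isomorphism on homology.

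Let $\sigma$ be the automorphism of $\overline{C}$ that exchanges the two tensor factors and sends $\varepsilon_i$ to $-\varepsilon_i$. It respects the differential and the product. When $2$ is a unit in $\cO$, we write a superscript $+$ for $\sigma$-invariants. Then $\overline{C}^+$ is the direct sum of $\cO^Z\otimes(\wedge^0\cO^3\oplus\wedge^2\cO^3)$ and one copy of $\Kos(z-z';\cO)$ for each unordered pair of distinct points.

\begin{lemma}\label{euler}
Let $F$ be $\overline{C}$, or $\overline{C}^+$ if $2$ is a unit. Let $C\subseteq K\otimes F$ be a subcomplex whose terms are lattices. Then
$$\sum_i(-1)^i\col C_i=\sum_i(-1)^i\Big(\col\rho H_i(C)-\lambda\big(\tau(H_i(C))\big)\Big),$$
where colengths are measured relative to $F_i$ and $\rho(F_i)$ respectively.
\end{lemma}

\begin{proof}
For $C=F$, both sides are zero by the description above. Suppose that $C\subseteq C'$ are two such subcomplexes, and let $\phi_i\colon H_i(C)\to H_i(C')$ be the induced maps. The long exact sequence gives
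$$\sum_i(-1)^i\lambda(C_i'/C_i)=\sum_i(-1)^i\big(\lambda(\operatorname{coker}\phi_i)-\lambda(\ker\phi_i)\big).$$
The kernel of $\rho$ on $H_i(C)$ is $\tau(H_i(C))$, and likewise for $C'$. So the snake lemma gives
$$\lambda(\operatorname{coker}\phi_i)-\lambda(\ker\phi_i)=\lambda\big(\rho H_i(C')/\rho H_i(C)\big)+\lambda\big(\tau(H_i(C'))\big)-\lambda\big(\tau(H_i(C))\big).$$
Thus the formula holds for $C$ if and only if it holds for $C'$. Finally, both $C$ and $F$ contain $\pi^rF$ for large $r$.
\end{proof}

For $f\in I_Z$, choose $g_i\in P\otimes_\cO P$ with $f\otimes1-1\otimes f=\sum_iu_ig_i$, and set
$$c_f=g_1\varepsilon_1+g_2\varepsilon_2+g_3\varepsilon_3.$$
This is a cycle in $\Kos(u;A\otimes_\cO A)$, and $\rho(c_f)=\nabla f|_Z$.

\begin{lemma}\label{H1}
Let $M\subseteq K^Z$ be a lattice that is an $A$-module, and let $C=\Kos(u;A\otimes_\cO M)$. Then $H_0(C)=M$, and $H_1(C)$ is generated by the classes of the cycles $(1\otimes\mu)c_f$ with $\mu\in M$ and $f\in I_Z$.
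\end{lemma}

\begin{proof}
We have $H_0(C)=A\otimes_PM=M$. The sequence $u_1,u_2,u_3$ is regular on $P\otimes_\cO M=M[y_1,y_2,y_3]$, so $\Kos(u;P\otimes_\cO M)$ is exact in positive degrees. Lift a $1$-cycle of $C$ to an element $\xi$ of this complex. Then $\partial\xi=\sum_jf_j\otimes\mu_j$ with $f_j\in I_Z$. Since $f_j\mu_j=0$, we have $f_j\otimes\mu_j=\partial\big((1\otimes\mu_j)c_{f_j}\big)$. Hence $\xi-\sum_j(1\otimes\mu_j)c_{f_j}$ is a cycle, and so it is a boundary.
\end{proof}

\begin{proposition}\label{third}
If $2$ is a unit in $\cO$, then $V+a\geq4\delta$.
\end{proposition}

\begin{proof}
Let $N\wedge N\subseteq(\wedge^2\cO^3)^Z$ be the $\cO$-span of the pointwise exterior products of elements of $N$. We shall prove that
\begin{equation}\label{sandwich}
7\delta\leq\col(N\wedge N)\leq V+3\delta+a.
\end{equation}

For the left inequality, put $W=A\otimes_\cO A$ and $C=\Kos(u;W)$, and apply Lemma \ref{euler} to $C^+$. Let $W^+$ and $W^-$ be the modules of symmetric and antisymmetric tensors, and let $e=|Z|$. Choose a basis $b_1,\dots,b_e$ of $\cO^Z$ such that the $\pi^{w_j}b_j$ form a basis of $A$. Then $\sum_jw_j=\delta$, and
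$$\col W^+=\sum_{j\leq l}(w_j+w_l)=(e+1)\delta,\qquad\col W^-=\sum_{j<l}(w_j+w_l)=(e-1)\delta.$$
The terms of $C^+$ in degrees $0,1,2,3$ are $W^+$, $(W^-)^3$, $(W^+)^3$ and $W^-$. Therefore
$$\sum_i(-1)^i\col C_i^+=4(e+1)\delta-4(e-1)\delta=8\delta.$$

We now examine the homology of $C^+$.
\begin{itemize}
\item The involution acts trivially on $H_0(C)=A$. So $H_0(C^+)=A$, which is torsion-free of colength $\delta$.
\item After averaging, we may take the $g_i$ in the definition of $c_f$ to be symmetric. Then $\sigma(c_f)=-c_f$. For $\mu\in A$, the element $\mu\otimes1-1\otimes\mu$ lies in $(u_1,u_2,u_3)W$, so it kills homology. By Lemma \ref{H1}, $\sigma$ acts as $-1$ on $H_1(C)$. Thus $H_1(C^+)=0$.
\item The module $H_3(C^+)\subseteq C_3^+$ is torsion-free, and it vanishes after tensoring with $K$. Thus $H_3(C^+)=0$.
\end{itemize}
Lemma \ref{euler} now reads
$$8\delta=\delta+\col\rho H_2(C^+)-\lambda\big(\tau(H_2(C^+))\big),$$
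so that $\col\rho H_2(C^+)\geq7\delta$. For $f,g\in I_Z$, the product $c_fc_g$ is an invariant $2$-cycle, and $\rho(c_fc_g)=\nabla f\wedge\nabla g$. Hence $N\wedge N\subseteq\rho H_2(C^+)$. This proves the left inequality in \eqref{sandwich}.

For the right inequality, choose $n_1,n_2,n_3\in N$ whose values form a basis of $N_z$ for every $z$. General elements of $N$ have this property. The module $\overline{N}=\prod_zN_z$ is free over $\cO^Z$ with basis $n_1,n_2,n_3$. It has colength $V$, and its second exterior power has colength $2V$. Let $L_j\subseteq\cO^Z$ be the lattice of coefficients of $n_j$ in the elements of $N\cap(\cO^Zn_1+\dots+\cO^Zn_j)$. Then
$$\sum_j\col L_j=\lambda(\overline{N}/N)=3\delta+a-V.$$
Order the basis of $\wedge^2\overline{N}$ as $n_1\wedge n_2$, $n_1\wedge n_3$, $n_2\wedge n_3$. The module $N\wedge N$ contains the elements
$$(r_1n_1)\wedge n_2,\qquad n_1\wedge(r_1n_1+r_2n_2+r_3n_3),\qquad(r_1n_1+r_2n_2)\wedge n_3,$$
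whenever the expression in parentheses belongs to $N$. These three families are in triangular form for the chosen order, and their last coefficients run through $L_1$, $L_3$ and $L_2$ respectively. Therefore
$$\col(N\wedge N)\leq2V+\sum_j\col L_j=V+3\delta+a.\qedhere$$
\end{proof}

\section{Application to $\Omega_{R/k}$: Berger's Conjecture}\label{berger}

We now average the estimates of Section \ref{jacobian} over an optimal quarter covering. The following theorem contains Theorem \ref{B}.

\begin{theorem}\label{pointsthm}
Assume that $2$ is a unit in $\cO$ and that $\delta>0$. Then
$$\lambda(\Omega_{A/\cO})>\delta-4\Phi.$$
Consequently, $\lambda(\Omega_{A/\cO})>\lambda(D/A)$ for every module $D=A+Av_1+Av_2+Av_3$ with $v_i\in\cO^Z$.
\end{theorem}

\begin{proof}
Average Proposition \ref{second} over an optimal covering and multiply by $4$. This gives
\begin{equation}\label{avg1}
3V_1+2V_2+V_3\leq4a+40\Phi.
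\end{equation}
If $\Phi>0$, then the covering gives positive weight to a subset $Y$ with $\delta(Y)>0$, and so \eqref{avg1} is strict.

By \eqref{ntwo}, we have $V_i\leq n(\nu_i)+\delta$ and $V_i\leq4n(\nu_i)+4\Phi$ for each $i$. Hence
\begin{align*}
V_1&\leq\tfrac13\big(n(\nu_1)+\delta\big)+\tfrac23\big(4n(\nu_1)+4\Phi\big)=3n(\nu_1)+\tfrac13\delta+\tfrac83\Phi,\\
2V_2&\leq\tfrac53\big(n(\nu_2)+\delta\big)+\tfrac13\big(4n(\nu_2)+4\Phi\big)=3n(\nu_2)+\tfrac53\delta+\tfrac43\Phi,\\
3V_3&\leq3n(\nu_3)+3\delta.
\end{align*}
Adding these and using Proposition \ref{first}, we get
\begin{equation}\label{avg2}
V_1+2V_2+3V_3\leq3a+5\delta+4\Phi.
\end{equation}
Now Proposition \ref{third}, together with the sum of \eqref{avg1} and \eqref{avg2}, gives
$$16\delta-4a\leq4V\leq7a+5\delta+44\Phi.$$
Thus $11\delta\leq11a+44\Phi$, that is, $a\geq\delta-4\Phi$.

Suppose that equality holds. Then every inequality used above is an equality. Equality in \eqref{avg1} forces $\Phi=0$, so $a=\delta$. We also have $V_1=n(\nu_1)+\delta\geq\delta$. Since $V_1\leq V_2\leq V_3$, inequality \eqref{avg1} now gives $6\delta\leq6V_1\leq4\delta$. This contradicts $\delta>0$.

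The last assertion follows from Proposition \ref{upper}.
\end{proof}

\begin{theorem}\label{mainthm}
Let $R$ be a singular curve of embedding dimension at most four over a perfect field $k$ with $\chr k\neq2$. Then $\tau(\Omega_{R/k})\neq0$.
\end{theorem}

\begin{proof}
By Remark \ref{closed}, we may assume that $k$ is algebraically closed. We use the notation of Proposition \ref{reduction}. Since $R$ is singular, $\delta\geq m\,\lambda(\overline{R}/R)>0$. Let $v_i\in\cO^Z$ be the image of $y_i'\in\overline{R}$. Then
$$\mathcal{D}\otimes_S\cO=A+Av_1+Av_2+Av_3=D,\qquad\Omega_{R/S}\otimes_S\cO=\Omega_{A/\cO}.$$
By Proposition \ref{reduction} and Theorem \ref{pointsthm},
$$m\,\lambda(\tau(\Omega_{R/k}))=\lambda(\Omega_{A/\cO})-\lambda(D/A)>0.\qedhere$$
\end{proof}

Theorem \ref{mainthm} also extends the range of the partial trace criterion. For a domain $R$, recall from \cite{Maitra} that $\h(\Omega_{R/k})$ is the least colength of an ideal onto which $\Omega_{R/k}$ surjects. In \cite[Corollary 4.9]{Maitra}, the value $\h(\Omega_{R/k})=3$ is treated only for Gorenstein rings.

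\begin{corollary}
Let $R$ be a singular curve that is a domain, with $\chr k\neq2$. If $\h(\Omega_{R/k})\leq3$, then $\tau(\Omega_{R/k})\neq0$.
\end{corollary}

\begin{proof}
By Theorem \ref{mainthm}, we may assume that the embedding dimension $n$ is at least $5$. The case $\h(\Omega_{R/k})=0$ is \cite[Remark 4.2]{Maitra}. Otherwise, let $J\subseteq\m$ be an image of $\Omega_{R/k}$ of least colength. By \cite[Remark 4.8(b)]{Maitra} with $s=1$, there is torsion if
$$\h(\Omega_{R/k})<\frac{n+1}2+\frac{\mu(\m/J)}n,$$
where $\mu(\cdot)$ is the minimal number of generators. The right side is at least $3$, and it exceeds $3$ unless $J=\m$.
\end{proof}

\begin{example}\label{axes}
Let $R$ be the union of the four coordinate axes, and let $x$ be the sum of the coordinates. Then $\cO=k[[x]]$ and
$$Z=\{(0,0,0),(x,0,0),(0,x,0),(0,0,x)\}.$$
Here $\delta=3$, and $\Phi=0$ because the four singletons form a quarter covering. We have $\mathcal{D}=\overline{R}$, so Proposition \ref{upper} is an equality. All $\nu_i(z)$ equal $1$, so $V=12$. The torsion of $\Omega_{R/k}$ has as a basis the six forms $X_i\,dX_j$ with $i<j$, and hence $a=9$.
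\end{example}

\begin{example}
Let $Z=\{0,\pi\}^3$, which corresponds to a complete intersection of three quadrics. The square-free monomials form a basis of $A$, and $\delta=12$. The Jacobian matrix is diagonal with entries $2y_i-\pi$, each equal to $\pm\pi$ at every point. So $V=a=24$, and Proposition \ref{third} is an equality.
\end{example}

\section{Application to Rigidity}\label{rigid}

In this section the characteristic is arbitrary. Let $\omega\subseteq K^Z$ be the lattice dual to $A$ under the pairing $\sum_zf(z)g(z)$. It is an $A$-module isomorphic to $\Hom_\cO(A,\cO)$, and $\col\omega=-\delta$.

\begin{proposition}\label{dual}
We have $\lambda(\Omega_{A/\cO}\otimes_A\omega)\geq2\delta$.
\end{proposition}

\begin{proof}
Let $C=\Kos(u;A\otimes_\cO\omega)$, and write $H_i=H_i(C)$. The lattice $A\otimes\omega\subseteq K^{Z\times Z}$ is its own dual under the pairing $\sum_{z,z'}w(z,z')w'(z',z)$, and each $u_i$ is skew-adjoint for this pairing. Together with the exterior product $\wedge^i\times\wedge^{3-i}\to\wedge^3$, this identifies $C$ with its own $\cO$-dual, with degree $i$ corresponding to degree $3-i$.

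By the universal coefficient theorem, $H_i/\tau(H_i)$ and $H_{3-i}/\tau(H_{3-i})$ are dual, and $\tau(H_i)$ has the same length as $\tau(H_{2-i})$. The diagonal and off-diagonal parts of $K\otimes C$ are orthogonal, and the latter is acyclic. Hence
$$\col\rho H_{3-i}=-\col\rho H_i.$$
By Lemma \ref{H1}, we have $H_0=\omega$ and $\rho H_1=N\omega\subseteq\omega^3$. In particular $H_0$, $H_2$ and $H_3$ are torsion-free.

The alternating sum of the $\col C_i$ is zero, since $1-3+3-1=0$. So Lemma \ref{euler} gives
$$0=2\col\omega-2\col(N\omega)+\lambda(\tau(H_1)).$$
Thus $\col(N\omega)\geq-\delta$. Finally, $\Omega_{A/\cO}\otimes_A\omega=\omega^3/N\omega$ has length $\col(N\omega)+3\delta$.
\end{proof}

Recall that for a curve $R$, the space $T^1_R$ of first-order deformations is $\Ext^1_R(\Omega_{R/k},R)$, and that $R$ is \textit{rigid} if $T^1_R=0$.

\begin{theorem}\label{rigidthm}
Let $R$ be a curve of embedding dimension at most four over an algebraically closed field $k$. Then
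$$\dim_kT^1_R=\lambda\big(\tau(\Omega_{R/k}\otimes_R\omega_R)\big)\geq2\lambda(\overline{R}/R)-\lambda(R/\cC)\geq\lambda(\overline{R}/R).$$
\end{theorem}

\begin{proof}
The equality is standard, and we recall the reason. Since $\mathbf{R}\!\Hom_R(\omega_R,\omega_R)=R$, adjunction gives an exact sequence
$$0\to\Ext^1_R(\Omega_{R/k}\otimes_R\omega_R,\omega_R)\to\Ext^1_R(\Omega_{R/k},R)\to\Hom_R\big(\Tor_1^R(\Omega_{R/k},\omega_R),\omega_R\big).$$
The last term vanishes because the Tor module has finite length. By local duality \cite[Section 3.5]{BH}, the first term is the Matlis dual of $\tau(\Omega_{R/k}\otimes_R\omega_R)$.

We use the notation of Proposition \ref{reduction}, and we view $\omega_R=\Hom_S(R,S)$ as a fractional ideal. Since $\omega_R\otimes_S\cO\cong\omega$ and $\delta\geq m\,\lambda(\overline{R}/R)$, Proposition \ref{dual} gives
$$\lambda(\Omega_{R/S}\otimes_R\omega_R)\geq2\lambda(\overline{R}/R).$$
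The quotient of $\Omega_{R/k}\otimes_R\omega_R$ by its torsion is $\mathcal{D}\omega_R\,dx$, and the submodule $dx\otimes\omega_R$ maps isomorphically onto $\omega_R\,dx$. Therefore
$$\lambda(\Omega_{R/S}\otimes_R\omega_R)=\lambda\big(\tau(\Omega_{R/k}\otimes_R\omega_R)\big)+\lambda(\mathcal{D}\omega_R/\omega_R).$$
By duality into $\omega_R$, we have $\lambda(\mathcal{D}\omega_R/\omega_R)\leq\lambda(\overline{R}\omega_R/\omega_R)=\lambda(R/\cC)$. This proves the first inequality.

For the second, a general element $\varphi\in\omega_R$ generates $\overline{R}\omega_R$ over $\overline{R}$. So $\lambda(\overline{R}\omega_R/\omega_R)\leq\lambda(\overline{R}\varphi/R\varphi)=\lambda(\overline{R}/R)$.
\end{proof}

\section*{Conclusion}

We close by indicating the limits of the argument.

\begin{enumerate}
\item The hypothesis $\chr k\neq2$ is used only in Proposition \ref{third}. If the inequality $V+a\geq4\delta$ holds in residue characteristic two, then Theorem \ref{A} holds over every perfect field. We have not proved this.

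\item We make no claim in embedding dimension five or more. With three relative variables, the complex $C^+$ has no homology in odd degrees. With four, $H_3(C^+)$ may have torsion, and this enters Lemma \ref{euler} with the wrong sign. It is natural to ask for the largest $n$ such that Berger's conjecture holds for all curves of embedding dimension $n$.

\item Theorem \ref{C} gives a lower bound that is linear in $\lambda(\overline{R}/R)$, while Theorem \ref{A} only shows that the torsion is non-zero. Is there a constant $c>0$ with $\lambda(\tau(\Omega_{R/k}))\geq c\,\lambda(\overline{R}/R)$ for all curves in four-space?
\end{enumerate}

\end{document}
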